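# Linearization coefficients of Al-Salam–Chihara polynomials: marked derangements and positroid links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a positive combinatorial formula for the linearization coefficients of the whole Al-Salam–Chihara family. It specializes term by term to the known formulas for the $q$-Hermite, $q$-Charlier, $q$-Laguerre and Meixner polynomials. In particular, it solves a problem of Pan and Zeng, restated by Hwang, Kim, Oh and Yu, on the $q$-Laguerre polynomials with parameter $\alpha$. We also prove a second formula, in which each derangement is weighted by the HOMFLY polynomial of its positroid link.

## 1. Introduction

Fix positive integers $\mathbf n=(n_1,\dots,n_k)$ with sum $N$. Split $\{1,\dots,N\}$ into consecutive intervals $I_1,\dots,I_k$ of these sizes, called *blocks*. Let $\mathcal D(\mathbf n)$ be the set of permutations $\sigma$ such that $i$ and $\sigma(i)$ never lie in the same block.

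An arc $i\to\sigma(i)$ is *upper* if $i<\sigma(i)$ and *lower* otherwise. Write $\operatorname{exc}\sigma$, $\operatorname{drop}\sigma$ and $\operatorname{cyc}\sigma$ for the numbers of upper arcs, lower arcs and cycles. There are no fixed points, so $\operatorname{exc}$ also counts weak excedances. Two arcs $i\to j$ and $i'\to j'$ form an *upper crossing* if $i<i'\le j<j'$, and a *lower crossing* if $j<j'<i<i'$. Let $\operatorname{cr}\sigma$ be the total number of crossings. Put $[x]=(1-q^x)/(1-q)$.

### 1.1. Known results

The $q$-Laguerre polynomials of Pan and Zeng [14] are defined by $L^{(\alpha)}_{-1}=0$, $L^{(\alpha)}_0=1$ and
$$L^{(\alpha)}_{n+1}=\bigl(x-y[n+\alpha+1]-[n]\bigr)L^{(\alpha)}_n-y[n][n+\alpha]L^{(\alpha)}_{n-1}.$$
Let $C_\alpha(\mathbf n)=\mathcal L(L^{(\alpha)}_{n_1}\cdots L^{(\alpha)}_{n_k})$. Throughout, $\mathcal L$ is the orthogonality functional of the family in question, normalized by $\mathcal L(1)=1$.

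Even and Gillis [3] showed that $C_0(\mathbf n)=|\mathcal D(\mathbf n)|$ when $q=y=1$. This has been extended in two directions:
$$C_0(\mathbf n)=\sum_{\sigma\in\mathcal D(\mathbf n)}y^{\operatorname{exc}\sigma}q^{\operatorname{cr}\sigma},\tag{1}$$
$$C_\alpha(\mathbf n)\big|_{q=1}=\sum_{\sigma\in\mathcal D(\mathbf n)}y^{\operatorname{exc}\sigma}(\alpha+1)^{\operatorname{cyc}\sigma}.\tag{2}$$
Formula (1) is due to Kasraoui, Stanton and Zeng [9]. It was reproved by Ismail, Kasraoui and Zeng [7], and with a sign-reversing involution by Hwang, Kim, Oh and Yu [6]. Formula (2) is due to Foata and Zeilberger [4] for $y=1$ and to Zeng [15] in general; see also [11]. Analogues of (1) are known for the $q$-Hermite polynomials [8] and the $q$-Charlier polynomials [1, 10].

For integers $\alpha\ge0$, Pan and Zeng proved that $C_\alpha(\mathbf n)\in\mathbb N[y,q]$. They asked for a combinatorial interpretation that generalizes both (1) and (2). The problem is restated in [6, §5] and, to my knowledge, has remained open.

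### 1.2. A positive formula

Define $P_{-1}=0$, $P_0=1$ and
$$P_{n+1}=\bigl(x-(u+qv)[n]\bigr)P_n-\lambda_nP_{n-1},\qquad \lambda_n=[n]\bigl(z+uv[n]\bigr).$$
These are the general Al-Salam–Chihara polynomials. Indeed, $Q_n(x;a,b\,|\,q)=P_n(2x-a-b)$ when $u=(q-1)a$, $qv=(q-1)b$ and $z=(1-q)(1-ab/q)$. Also $L_n^{(\alpha)}(x)=P_n(x-y[\alpha+1])$ when
$$u=1,\qquad v=yq^\alpha,\qquad z=y[\alpha].\tag{3}$$

A *marked derangement* is a pair $(\sigma,S)$, where $\sigma\in\mathcal D(\mathbf n)$ and $S$ is any set of cycles of $\sigma$, called *marked*. We make three definitions.

* A point is *terminal* if it lies on a marked cycle and in the last block that this cycle meets.
* An upper crossing $i\to j$, $i'\to j'$, with $j<j'$, is *cancelled* if $j$ is terminal, or if $j'$ is terminal and lies in the same block as $j$.
* For each block $I_r$, form a word $w_r$ as follows. Take the marked cycles whose last block is $I_r$ and delete their points outside $I_r$. Write each resulting cycle starting from its least element, and concatenate them in increasing order of least elements. Then append, in increasing order, the nonterminal points $j\in I_r$ with $\sigma^{-1}(j)<j$.

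With $\operatorname{inv}$ denoting the number of inversions of a word, put
$$\operatorname{cr}(\sigma,S)=\operatorname{cr}\sigma-\#\{\text{cancelled crossings}\}+\sum_{r=1}^k\operatorname{inv}w_r .$$
This is a nonnegative integer, and $\operatorname{cr}(\sigma,\varnothing)=\operatorname{cr}\sigma$.

**Theorem 1.** *As polynomials in $q,u,v,z$,*
$$\mathcal L(P_{n_1}\cdots P_{n_k})=\sum_{(\sigma,S)}z^{|S|}\,v^{\operatorname{exc}\sigma-|S|}\,u^{\operatorname{drop}\sigma-|S|}\,q^{\operatorname{cr}(\sigma,S)}.$$

Substitute (3) and use $q^{-\alpha}[\alpha]=q^{-1}+\dots+q^{-\alpha}$. This gives the solution of the Pan–Zeng problem.

**Corollary 2.** *Let $\alpha\ge0$ be an integer. Then*
$$C_\alpha(\mathbf n)=\sum_{(\sigma,\kappa)}y^{\operatorname{exc}\sigma}\,q^{\operatorname{cr}(\sigma,S_\kappa)+\alpha\operatorname{exc}\sigma-|\kappa|}.$$
*Here $\sigma\in\mathcal D(\mathbf n)$, the map $\kappa$ gives each cycle of $\sigma$ a colour in $\{0,\dots,\alpha\}$, $|\kappa|$ is the sum of the colours of the cycles, and $S_\kappa$ is the set of cycles of nonzero colour.*

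The earlier formulas follow term by term.

* For $\alpha=0$ there is one colouring and no cycle is marked, which gives (1).
* For $q=1$ there are $(\alpha+1)^{\operatorname{cyc}\sigma}$ colourings of equal weight, which gives (2).
* For $u=1$ and $v=0$ in Theorem 1, every cycle must be marked and have exactly one upper arc. Such permutations encode the inhomogeneous set partitions without singletons. All upper crossings are cancelled, each $w_r$ is increasing, and the lower crossings are the restricted crossings of the partition. This is the $q$-Charlier formula [1, 10].
* For $u=v=0$ and $z=1$, only the perfect matchings among these partitions remain. This is the $q$-Hermite formula [8].

**Example.** For $\mathbf n=(2,2)$, the values of $\operatorname{cr}(\sigma,S)$ are as follows.

| $\sigma$ | no cycle marked | first cycle only | second cycle only | all cycles marked |
|---|---|---|---|---|
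| $(1\,3)(2\,4)$ | 2 | 1 | 2 | 1 |
| $(1\,4)(2\,3)$ | 0 | 1 | 0 | 0 |
| $(1\,3\,2\,4)$ | 1 | | | 0 |
| $(1\,4\,2\,3)$ | 1 | | | 1 |

The total weight is $(1+q)(z+uv)(z+(1+q)uv)=\lambda_1\lambda_2=\mathcal L(P_2^2)$.

### 1.3. A formula whose weights do not depend on the blocks

The statistic $\operatorname{cr}(\sigma,S)$ depends on $\mathbf n$. Our second formula has weights that depend only on $\sigma$.

Place the points on a horizontal axis. Draw the upper arcs as semicircles above it and the lower arcs as semicircles below it, oriented from $i$ to $\sigma(i)$. At each intersection, let the strand of smaller slope pass over. The result is an oriented link diagram $K_\sigma$ with $\operatorname{cyc}\sigma$ components and only positive crossings. Turned over, it is the planar grid diagram of [5, §2.1], so it represents the *positroid link* of Galashin and Lam. The proof does not use this identification.

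Let $J_\alpha$ be the HOMFLY polynomial in the normalization
$$q^{(\alpha+1)/2}J_\alpha(K_+)-q^{-(\alpha+1)/2}J_\alpha(K_-)=(q^{1/2}-q^{-1/2})J_\alpha(K_0),$$
with $J_\alpha(\text{unknot})=q^{-\alpha/2}[\alpha+1]$. For integers $\alpha\ge 1$ this is the $\mathfrak{sl}_{\alpha+1}$ link invariant.

**Theorem 3.** *For arbitrary $\alpha$, with $q^{\alpha/2}$ regarded as an indeterminate,*
$$C_\alpha(\mathbf n)=\sum_{\sigma\in\mathcal D(\mathbf n)}y^{\operatorname{exc}\sigma}\,q^{\operatorname{cr}\sigma+\alpha(\operatorname{cr}\sigma+\operatorname{exc}\sigma)/2}\,J_\alpha(K_\sigma).$$

The skein relation gives $J_0=1$, and $J_\alpha(K_\sigma)\to(\alpha+1)^{\operatorname{cyc}\sigma}$ as $q\to1$. So Theorem 3 also reduces term by term to both (1) and (2). We do not claim that its individual terms are positive.

One might hope instead for a block-independent weight of the form $y^{\operatorname{exc}\sigma}q^{s(\sigma)}[\alpha+1]^{\operatorname{cyc}\sigma}$. Section 5 shows that none exists.

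Our proofs do not assume (1) or (2). The only substantial outside input is standard skein theory, used for Theorem 3.

## 2. The product of two polynomials

Explicit three-factor formulas already appear in [9, 14]. We need two particular forms, which we prove directly.

Square brackets denote Gaussian binomial and multinomial coefficients, and $\binom j2=j(j-1)/2$ for every integer $j$. Put
$$(m)_f=[m][m-1]\cdots[m-f+1],\qquad R_f(n,m)={n\brack f}(m)_f,\qquad h_b=\prod_{i=0}^{b-1}(z+uv[i]).$$
The polynomial $R_f(n,m)$ is symmetric in $n$ and $m$. We take it to be zero unless $0\le f\le\min(n,m)$. Define
$$c^0(n,m,l)=\sum_{f+g=n+m-l}q^{\binom{f-g+1}2}R_f(n,m)R_g(n,m)\,v^fu^g,$$
$$c(n,m,l)=\sum_{b=0}^{\min(n,m)}h_b\,R_b(n,m)\,c^0(n-b,m-b,l).\tag{4}$$
Note that $c=c^0$ when $z=0$.

**Lemma 4.** $P_nP_m=\sum_{l\ge0}c(n,m,l)P_l$.

*Proof.* We use Askey's difference-equation argument [2], which also underlies [7]. Fix $l$. Expanding $xP_nP_m$ in two ways shows that the coefficient $\gamma(n,m)$ of $P_l$ in $P_nP_m$ satisfies
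$$\begin{aligned}&\gamma(n+1,m)+(u+qv)[n]\gamma(n,m)+\lambda_n\gamma(n-1,m)\\&\qquad=\gamma(n,m+1)+(u+qv)[m]\gamma(n,m)+\lambda_m\gamma(n,m-1)\end{aligned}\tag{5}$$
for $n,m\ge0$. Together with $\gamma(0,m)=\delta_{ml}$, this determines $\gamma$. Since $c(0,m,l)=\delta_{ml}$, it suffices to verify (5) for $c$.

*The case $z=0$.* Since $c^0$ is symmetric in $n,m$, we must show that the left side of (5) is symmetric. It is homogeneous in $u,v$ of degree $n+m+1-l$. Let $f+g$ equal this degree, and abbreviate $R_f=R_f(n,m)$. The coefficient of $v^fu^g$, divided by $q^{\binom{f-g+1}2}$, is
$$\begin{aligned}&R_f(n+1,m)R_g(n+1,m)+q^{f-g+1}[n]R_fR_{g-1}\\&\qquad+q^{g-f+1}[n]R_{f-1}R_g+[n]^2R_{f-1}(n-1,m)R_{g-1}(n-1,m).\end{aligned}$$
Apply the identities
$$R_f(n+1,m)=q^fR_f+[m-f+1]R_{f-1},\qquad [n]R_{f-1}(n-1,m)=[n-f+1]R_{f-1}.$$
The expression becomes
$$\begin{aligned}&q^{f+g}R_fR_g+q^{f-g+1}\bigl([n]+[m]-[g-1]\bigr)R_fR_{g-1}\\&\quad+q^{g-f+1}\bigl([n]+[m]-[f-1]\bigr)R_{f-1}R_g\\&\quad+\bigl([m-f+1][m-g+1]+[n-f+1][n-g+1]\bigr)R_{f-1}R_{g-1},\end{aligned}$$
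which is symmetric in $n,m$.

*General $z$.* Let $\Gamma=\sum_{n,m} c(n,m,l)\,s^nt^m/([n]!\,[m]!)$, and define $\Gamma^0$ likewise from $c^0$. By (4),
$$\Gamma=H(\xi)\,\Gamma^0,\qquad \xi=st,\qquad H(\xi)=\sum_{b\ge0}h_b\frac{\xi^b}{[b]!}.$$
Let $\partial_s$ be the $q$-derivative, so that $\partial_ss^n=[n]s^{n-1}$. Put
$$\psi(s)=(1+us)(1+qvs),\qquad \Delta=\psi(s)\partial_s-\psi(t)\partial_t.$$
Since $\lambda_n=(z+uv)[n]+quv[n][n-1]$, equation (5) is equivalent to
$$\Delta\Gamma=(z+uv)(t-s)\Gamma.$$
The first case therefore gives $\Delta\Gamma^0=uv(t-s)\Gamma^0$.

Write $H'=\partial_\xi H$. Then $H(q\xi)=H-(1-q)\xi H'$, and the definition of $h_b$ gives $(1-uv\xi)H'=zH$. By the $q$-Leibniz rule,
$$\begin{aligned}\Delta\Gamma&=H(q\xi)\Delta\Gamma^0+\bigl(t\psi(s)-s\psi(t)\bigr)H'\,\Gamma^0\\&=(t-s)\bigl(uvH(q\xi)+(1-quv\xi)H'\bigr)\Gamma^0\\&=(t-s)\bigl(uvH+(1-uv\xi)H'\bigr)\Gamma^0=(z+uv)(t-s)\Gamma.\qquad\square\end{aligned}$$

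Iterating Lemma 4 and using $\mathcal L(P_l)=\delta_{l0}$ gives
$$\mathcal L(P_{n_1}\cdots P_{n_k})=\sum_{\substack{m_0,\dots,m_k\ge0\\ m_0=m_k=0}}\ \prod_{r=1}^kc(n_r,m_{r-1},m_r).\tag{6}$$

The next form of $c$ is needed only for Theorem 3.

**Lemma 5.** *We have*
$$c(n,m,l)=\sum{n\brack p,a,d,e}q^{\binom{a+1}2+\binom d2}v^au^d\,(m)_p(m-p)_a(m-p)_d\prod_{i=0}^{p-1}(z+uv[m-i]),$$
*summed over nonnegative integers with $p+a+d+e=n$, $m-p+e=l$ and $p\le m$.*

*Proof.* First let $z=0$, and put $f=p+a$ and $g=p+d$. Then $f+g=n+m-l$, and the summand equals
$$q^{\binom{f-g+1}2}v^fu^g(m)_f(m)_g{n\brack g}\cdot q^{(f-p)(g-p)}{g\brack p}{n-g\brack f-p}.$$
By the $q$-Vandermonde identity, the part after the dot sums over $p$ to ${n\brack f}$. So the sum is $c^0(n,m,l)$.

For general $z$ we use
$$\prod_{i=0}^{p-1}(z+uv[m-i])=\sum_{b=0}^p{p\brack b}h_b\,(uv)^{p-b}(m-b)_{p-b}.\tag{7}$$
This is trivial for $p=0$. To pass from $(m,p)$ to $(m+1,p+1)$, multiply the $b$th term by
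$$z+uv[m+1]=(z+uv[b])+q^buv[m+1-b]$$
and apply the $q$-Pascal rule.

Now insert (7) in the sum and use
$${n\brack p,a,d,e}{p\brack b}(m)_p=R_b(n,m){n-b\brack p-b,a,d,e}(m-b)_{p-b}.$$
By the case $z=0$, the terms with a given $b$ sum to $h_bR_b(n,m)c^0(n-b,m-b,l)$. This is (4). $\square$

## 3. Proof of Theorem 1

We build marked derangements one block at a time, in the manner of the histories of Flajolet and Viennot.

A *history* on $J=I_1\cup\dots\cup I_{r-1}$ is a partial injection from $J$ to $J$ with no arc inside a block, together with a set of marked cycles. Its digraph consists of cycles and directed paths, where an isolated point counts as a path. The first point of a path is its *tail* and the last is its *head*. By restriction, marked derangements correspond bijectively to chains of histories that start with the empty history and end, after $k$ blocks, with a history having no paths.

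**Extending a history.** Fix a history with $m$ paths, and put $I=I_r$ and $n=n_r$. To extend it to $J\cup I$, we send some points of $I$ to distinct tails, send some heads to distinct points of $I$, and mark some of the newly closed cycles. The points of $I$ on these marked cycles are exactly the terminal points of $I$.

The extensions correspond bijectively to the following sequences of choices.

1. The set $T\subseteq I$ of terminal points. Put $b=|T|$ and $I'=I\setminus T$.
2. The set $F\subseteq I'$ of points that receive an arc from a head, and the set $G\subseteq I'$ of points that send an arc to a tail. These sets may overlap. Put $f=|F|$ and $g=|G|$.
3. An injection $\sigma$ from $T\cup G$ to the $m$ tails.
4. A permutation $\pi$ of $T$. For $i\in T$, the head of the path with tail $\sigma(i)$ is sent to $\pi(i)$. Call the other $m-b$ heads *free*.
5. An injection $\sigma^{-1}$ from $F$ to the free heads.

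Indeed, a newly closed cycle alternates between points of $I$ and old paths. So $\pi$ is recovered from an extension as its first-return map on $T$. Conversely, for any such choices the points of $T$ lie on closed cycles, one for each cycle of $\pi$. These cycles contain no other point of $I$, and they are the ones we mark.

The number of paths is the number of points minus the number of arcs. The extension therefore has $l=m+n-2b-f-g$ paths.

**The weight of an extension.** Charge each arc to the block of its right endpoint, and each marked cycle to its last block. The monomial in $u,v,z$ charged to $I$ is then
$$v^fu^g\,z^{\operatorname{cyc}\pi}(uv)^{b-\operatorname{cyc}\pi}.$$

Charge each crossing to the block containing the smaller of the two right endpoints. This endpoint is $j$ for an upper crossing $i<i'\le j<j'$, and $i$ for a lower crossing $j<j'<i<i'$. An upper crossing charged to $I$ escapes cancellation exactly when $j\in F$ and $j'\notin T$. Finally, charge $\operatorname{inv}w_r$ to $I$.

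The exponent of $q$ charged to $I$ is the sum of five counts.

* **(a) Lower crossings with $j'\in J$.** For each $i\in T\cup G$, count the tails larger than $\sigma(i)$ that are not used by a smaller element of $T\cup G$.
* **(b) Uncancelled upper crossings with $i'\in J$.** For each $j\in F$, count the free heads larger than $\sigma^{-1}(j)$ that are not used by a smaller element of $F$.
* **(c) Lower crossings with $j'\in I$.** Count the pairs $j'<i$ with $j'\in I'\setminus F$ and $i\in T\cup G$.
* **(d) Uncancelled upper crossings with $i'\in I$.** Count the pairs $i'\le j$ with $i'\in I'\setminus G$ and $j\in F$.
* **(e) Inversions of $w_r$.** Count the inversions of $\hat\pi$, the initial part of $w_r$ formed by the cycles of $\pi$. Add the pairs $j<i$ with $j\in F$ and $i\in T$.

In (c) and (d), the remaining inequalities of a crossing hold automatically, because no arc stays inside a block. All five counts depend only on the history and its extension.

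**Summing over the choices.** Make choice 5 in increasing order of the elements of $F$. When $M$ free heads remain, the possible contributions to (b) are $0,1,\dots,M-1$, each once. So choice 5 contributes $(m-b)_f$.

Choice 4 contributes
$$\sum_\pi z^{\operatorname{cyc}\pi}(uv)^{b-\operatorname{cyc}\pi}q^{\operatorname{inv}\hat\pi}=h_b.$$
The statistic $\operatorname{inv}\hat\pi$ goes back to Carlitz, and the identity follows by inserting the largest letter. Either that letter is a fixed point, placed at the end of $\hat\pi$, or it follows one of the other $b-1$ letters in its cycle and creates $0,1,\dots,b-2$ inversions. The resulting factor is $z+uv[b-1]$.

By (a), choice 3 contributes $(m)_{b+g}=(m)_b(m-b)_g$.

For choice 2, relabel $I'$ increasingly as $1,\dots,n-b$. The pairs in (c) with $i\in G$, together with the pairs in (d), number
$$\sum_{i\in G}(i-1)+\sum_{j\in F}j-fg.$$
The term $fg$ appears because each $(j,i)\in F\times G$ is excluded once: from the first sum if $j<i$, and from the second if $i\le j$. Since $\binom g2+\binom{f+1}2-fg=\binom{f-g+1}2$, choice 2 contributes
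$$q^{\binom{f-g+1}2}{n-b\brack f}{n-b\brack g}v^fu^g.$$

The pairs left in (c) and (e) are exactly the pairs $j<i$ with $j\in I'$ and $i\in T$. So choice 1 contributes ${n\brack b}$.

For fixed $b,f,g$, the product of these five contributions is
$$h_bR_b(n,m)\,q^{\binom{f-g+1}2}R_f(n-b,m-b)R_g(n-b,m-b)\,v^fu^g.$$
By (4), for every history with $m$ paths, the extensions with $l$ paths have total weight $c(n,m,l)$. Theorem 1 now follows from (6). $\square$

## 4. Proof of Theorem 3

Use the parameters (3), and put
$$\tau=q^{\alpha/2},\qquad\theta=q\tau,\qquad\delta=[\alpha+1]/\tau.$$

### 4.1. Skein theory

Consider linear combinations, over $\mathbb Q(q^{1/2},\tau,y)$, of oriented tangle diagrams. Impose planar isotopy, Reidemeister moves II and III, and the relations
$$X_+=qX_-+(q-1)X_0,\qquad\text{positive curl}=\theta,\qquad\text{disjoint circle}=\delta.\tag{8}$$
This is the framed HOMFLY skein, with each diagram rescaled by $q^{\text{writhe}/2}$. We use two standard facts; see [12, §1] and [13].

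* A closed diagram of a link $K$ with writhe $w$ has the scalar value $\theta^wJ_\alpha(K)$.
* The skein of a rectangle with $m$ inputs on one side and $m$ outputs on the opposite side is the Hecke algebra $\mathcal H_m$. Its generators $T_i$ are the positive elementary braids and satisfy $T_i^2=(q-1)T_i+q$. Its standard basis consists of the positive permutation braids $T_w$, for $w\in\mathfrak S_m$.

Let $\varepsilon$ be the character $T_i\mapsto q$, and put $E_m=\sum_wT_w/[m]!$. Then $\varepsilon(E_m)=1$, and $XE_m=E_mX=\varepsilon(X)E_m$ for all $X\in\mathcal H_m$.

We draw elements of $\mathcal H_m$ to the left of a vertical line, with $m$ outgoing ends above the axis and $m$ incoming ends below it. Both sets of ends are numbered outwards from the axis. The identity consists of $m$ nested arcs. Attaching a positive crossing to the upper ends $i,i+1$ is left multiplication by $T_i$. Attaching one to the lower ends is right multiplication.

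Each point of a derangement has one of four types, according to how the link passes through it.

| type | arrives from | leaves towards |
|---|---|---|
| $\mathsf P$ (peak) | upper left | lower left |
| $\mathsf A$ (double ascent) | upper left | upper right |
| $\mathsf D$ (double descent) | lower right | lower left |
| $\mathsf V$ (valley) | lower right | upper right |

The upper crossings with $i'=j$ correspond to the points of type $\mathsf A$ and are not crossings of the diagram. So $K_\sigma$ has writhe $\operatorname{cr}\sigma-\#\mathsf A$. Writing $\langle K_\sigma\rangle$ for its skein value, the summand in Theorem 3 equals
$$(y\tau)^{\operatorname{exc}\sigma}\,\theta^{\#\mathsf A}\,\langle K_\sigma\rangle.\tag{9}$$

At a crossing of upper arcs, the arc with the smaller right endpoint passes over. At a crossing of lower arcs, it passes under. Thus, in each half-plane, the arcs can be placed in separate layers. Redrawing them as graphs of functions, with any two crossing at most once, changes neither the link nor the writhe.

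### 4.2. The operator of a block

Suppose that $m$ upper and $m$ lower arcs are open to the left of a block of size $n$. Let $\omega$ be the word of types in the block, and put
$$f=\#\mathsf P+\#\mathsf A,\qquad g=\#\mathsf P+\#\mathsf D,\qquad l=m+n-f-g.$$
For $f,g\le m$, let $\Theta_\omega$ be the following diagram in the vertical strip over the block.

* The upper strands $1,\dots,f$ on the left are joined, in order, to the points of type $\mathsf P$ or $\mathsf A$.
* The lower strands $1,\dots,g$ on the left are joined, in order, to the points of type $\mathsf P$ or $\mathsf D$.
* The other strands pass straight across.
* The arcs opened in the block run to the right edge without crossing each other or the straight strands.

An arc closed at a point crosses, once and positively, each arc on its side of the axis that was opened at an earlier point of the block. There are no other crossings. Attaching this diagram defines a linear map $\Theta_\omega:\mathcal H_m\to\mathcal H_l$.

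A general choice of the arcs closed at these points amounts to inserting two positive permutation braids before $\Theta_\omega$. They bring the chosen strands to positions $1,\dots,f$ above and $1,\dots,g$ below, and keep the other strands in order. Let $U_f$ and $U'_g$ be the sums of these braids over all choices.

In the resulting drawing of $K_\sigma$, two arcs cross at most once, namely at the block where the first of them closes. Hence the sum of (9) over $\mathcal D(\mathbf n)$ is obtained by composing, block by block, the maps
$$W_n^{m,l}(X)=\sum_{\omega:\ f+g=m+n-l}(y\tau)^f\theta^{\#\mathsf A}\,\Theta_\omega(U_fXU'_g).$$
We start from $1\in\mathcal H_0$, end in $\mathcal H_0$, and sum over the intermediate numbers of strands. By (6), it suffices to prove that
$$\varepsilon\bigl(W_n^{m,l}(X)\bigr)=c(n,m,l)\,\varepsilon(X)\qquad\text{for all }X\in\mathcal H_m.\tag{10}$$

Let $\Sigma_f$ be the sum of the $T_w$ such that $w$ fixes $1,\dots,f$. The elements $U_f$ and $U_g'$ are sums over minimal coset representatives, so
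$$\Sigma_fU_f=[m]!\,E_m=U'_g\Sigma_g.$$
A crossing of two straight strands slides to the right edge, where $\varepsilon$ replaces it by $q$. Therefore
$$\varepsilon\Theta_\omega(U_fXU'_g)=\frac{\varepsilon\Theta_\omega(\Sigma_fU_fXU'_g\Sigma_g)}{[m-f]!\,[m-g]!}=(m)_f(m)_g\,\varepsilon(X)\,\varepsilon\Theta_\omega(E_m).$$
Define
$$\phi(\omega)=(y\tau)^f\theta^{\#\mathsf A}(m)_f(m)_g\,\varepsilon\Theta_\omega(E_m),$$
with $\phi(\omega)=0$ if $f>m$ or $g>m$, and extend $\phi$ linearly. To prove (10), we must show that $\sum_\omega\phi(\omega)=c(n,m,l)$, where the sum is over the words of length $n$ with $f+g=m+n-l$.

### 4.3. Sorting the word

**Lemma 6.** *The functional $\phi$ respects the following relations, applied to any two adjacent letters:*
$$\mathsf{AP}=q\,\mathsf{PA},\qquad\mathsf{DP}=q\,\mathsf{PD},\qquad\mathsf{VA}=q\,\mathsf{AV},\qquad\mathsf{VD}=q\,\mathsf{DV},$$
$$\mathsf{DA}=\mathsf{AD},\qquad\mathsf{VP}=q\,\mathsf{PV}+(q-1)\,\mathsf{AD}.$$

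*Proof.* Each relation preserves $f$ and $g$. Draw the diagram so that a small disc contains the two points and all crossings among their four arcs, and meets no other arc. Outside the disc, the diagrams in each relation agree.

Inside the disc, $\mathsf{AP}$ is $\mathsf{PA}$ with one positive crossing added between the two upper-left strands. These strands run side by side to the left edge, and every other arc that meets them passes under both. Reidemeister III moves slide the crossing to the left edge, where $T_iE_m=qE_m$. This proves the first relation. The second follows in the same way from the lower-left strands and $E_mT_i=qE_m$.

Likewise, $\mathsf{VA}$ and $\mathsf{VD}$ are $\mathsf{AV}$ and $\mathsf{DV}$ with one positive crossing added between the upper-right or lower-right strands, respectively. This crossing slides to the right edge, where $\varepsilon$ gives a factor $q$.

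The pictures for $\mathsf{DA}$ and $\mathsf{AD}$ have no crossings and are isotopic.

In $\mathsf{VP}$, the two strands form a clasp, with one positive crossing above the axis and one below. Apply (8) to the upper crossing. Switching it allows a Reidemeister II move, which gives $\mathsf{PV}$. Smoothing it gives one strand from upper left to upper right, and one strand from lower right to lower left with a positive curl. Thus
$$\Theta_{\cdots\mathsf{VP}\cdots}=q\,\Theta_{\cdots\mathsf{PV}\cdots}+(q-1)\theta\,\Theta_{\cdots\mathsf{AD}\cdots}.$$
The factor $\theta$ is the weight that $\phi$ gives to the new letter $\mathsf A$. $\square$

The relations imply
$$(\mathsf D+\mathsf V)(\mathsf P+\mathsf A)=q\,(\mathsf P+\mathsf A)(\mathsf D+\mathsf V).$$
Three applications of the binomial theorem for $q$-commuting variables now give
$$(\mathsf P+\mathsf A+\mathsf D+\mathsf V)^n=\sum_{p+a+d+e=n}{n\brack p,a,d,e}\,\mathsf P^p\mathsf A^a\mathsf D^d\mathsf V^e.\tag{11}$$
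Since the relations preserve $f+g$, this identity holds separately for each value of $l$.

It remains to evaluate $\phi$ on a sorted word. The diagram of $\mathsf P^p\mathsf A^a\mathsf D^d\mathsf V^e$ first joins the $p$ innermost upper ends to the $p$ innermost lower ends by nested caps. It then adds $\binom a2$ positive crossings above the axis and $\binom d2$ below it. Finally it adds $e$ nested arcs, which do not affect $\varepsilon$.

To compute the effect of one cap, write
$$E_m=\frac{1}{[m]}\cdot\frac{\Sigma_1}{[m-1]!}\,\bigl(1+T_1+T_1T_2+\dots+T_1T_2\cdots T_{m-1}\bigr).$$
Here $\Sigma_1/[m-1]!$ is $E_{m-1}$ on the strands $2,\dots,m$. Capping strand 1 produces a circle in the first term. In the term $T_1\cdots T_i$ it produces a positive curl and leaves $i-1$ crossings, which $E_{m-1}$ absorbs. So the cap sends $E_m$ to
$$\frac{\delta+\theta[m-1]}{[m]}\,E_{m-1}=\frac{[m+\alpha]}{\tau[m]}\,E_{m-1}.$$
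Since $y[m+\alpha]=z+v[m]$ and $y\tau\theta=qv$, we obtain, for $p\le m$,
$$\phi(\mathsf P^p\mathsf A^a\mathsf D^d\mathsf V^e)=q^{\binom{a+1}2+\binom d2}v^a\,(m)_p(m-p)_a(m-p)_d\prod_{i=0}^{p-1}(z+v[m-i]).$$
For this word, $l=m-p+e$. By (11) and Lemma 5 with $u=1$, the required sum of the $\phi(\omega)$ is $c(n,m,l)$. This proves (10) and Theorem 3. $\square$

## 5. The simplest conceivable formula does not exist

**Proposition 7.** *Fix $\alpha$. Suppose that $W(\sigma)$ is independent of $y$ and $\mathbf n$, and that*
$$C_\alpha(\mathbf n)=\sum_{\sigma\in\mathcal D(\mathbf n)}y^{\operatorname{exc}\sigma}W(\sigma)$$
*for all $\mathbf n$. Then $W(3412)=q[\alpha+1]\bigl([\alpha]+q^{\alpha+1}\bigr)$.*

For $\alpha=1$ this value is $q(1+q)(1+q^2)$, which is not a power of $q$ times a power of $[2]$.

*Proof.* In one-line notation,
$$\mathcal D(2,1,1)=\{3412,3421,4312,4321\},\qquad\mathcal D(1,2,1)=\{2143,2413,3142,3412\}.$$
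Their intersection is $\{3412\}$. Their union consists of the seven elements of $\mathcal D(1,1,1,1)$ with two excedances. So $W(3412)$ is the coefficient of $y^2$ in $2\mathcal L(P_1^2P_2)-\mathcal L(P_1^4)$, with the parameters (3).

Since $P_1^2=P_2+(u+qv)P_1+\lambda_1$, this expression equals
$$\lambda_1\lambda_2-\lambda_1^2-(1+yq^{\alpha+1})^2\lambda_1.$$
Substituting $\lambda_1=y[\alpha+1]$ and $\lambda_2=y(1+q)[\alpha+2]$ gives the result. $\square$

We do not know whether the statistic on coloured derangements in Corollary 2 can be replaced by one that is independent of $\mathbf n$.

## References

1. M. Anshelevich, Linearization coefficients for orthogonal polynomials using stochastic processes, *Ann. Probab.* 33 (2005).
2. R. Askey, Linearization of the product of orthogonal polynomials, in *Problems in Analysis*, Princeton University Press, 1970.
3. S. Even and J. Gillis, Derangements and Laguerre polynomials, *Math. Proc. Cambridge Philos. Soc.* 79 (1976).
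4. D. Foata and D. Zeilberger, Laguerre polynomials, weighted derangements, and positivity, *SIAM J. Discrete Math.* 1 (1988).
5. P. Galashin and T. Lam, Plabic links, quivers, and skein relations, arXiv:2208.01175.
6. B.-H. Hwang, J. S. Kim, J. Oh and S.-H. Yu, On linearization coefficients of $q$-Laguerre polynomials, *Electron. J. Combin.* 27(2) (2020), P2.22.
7. M. E. H. Ismail, A. Kasraoui and J. Zeng, Separation of variables and combinatorics of linearization coefficients of orthogonal polynomials, *J. Combin. Theory Ser. A* 120 (2013).
8. M. E. H. Ismail, D. Stanton and G. Viennot, The combinatorics of $q$-Hermite polynomials and the Askey–Wilson integral, *European J. Combin.* 8 (1987).
9. A. Kasraoui, D. Stanton and J. Zeng, The combinatorics of Al-Salam–Chihara $q$-Laguerre polynomials, *Adv. in Appl. Math.* 47 (2011).
10. D. Kim, D. Stanton and J. Zeng, The combinatorics of the Al-Salam–Chihara $q$-Charlier polynomials, *Sém. Lothar. Combin.* 54 (2006), B54i.
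11. D. Kim and J. Zeng, A combinatorial formula for the linearization coefficients of general Sheffer polynomials, *European J. Combin.* 22 (2001).
12. H. R. Morton and S. G. Lukac, The Homfly polynomial of the decorated Hopf link, arXiv:math/0108011.
13. H. R. Morton and P. Traczyk, Knots and algebras, in *Contribuciones Matemáticas en homenaje al profesor D. Antonio Plans Sanz de Bremond*, Universidad de Zaragoza, 1990.
14. Q. Pan and J. Zeng, Combinatorics of $(q,y)$-Laguerre polynomials and their moments, *Sém. Lothar. Combin.* 81 (2020), B81e.
15. J. Zeng, Weighted derangements and the linearization coefficients of orthogonal Sheffer polynomials, *Proc. London Math. Soc.* 65 (1992).
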